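\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mean}{\mathsf{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Oldtheorem}{Theorem}
\renewcommand{\theOldtheorem}{\Alph{Oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
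\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bohr sets in sumsets for systems of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which systems of linear equations force Bohr structure in sumsets. Let $\phi_1,\dots,\phi_d:G\to H$ be homomorphisms of countable abelian groups such that any $d-2$ of their images generate a subgroup of finite index. We show that
\begin{enumerate}
\item If $\phi_1+\dots+\phi_d=0$ and $A\subset G$ has upper Banach density $\delta>0$, then $\phi_1(A)+\dots+\phi_d(A)$ contains a translate of a Bohr set whose rank and inverse radius are polynomial in $1/\delta$. For finitely generated $H$ the index hypothesis is necessary.
\item For $G=\Z$ and $H=\Z^r$, the Bohr set can always be centered at $0$ if and only if the quadratic relations of the system satisfy an explicit dimension condition. The same condition settles the problem for partitions.
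\end{enumerate}
For example, Szemer\'edi's theorem for progressions of length $d$ survives all perturbations of its equations that are small in the Bohr topology exactly when $d\le 4$. The case $d=3$ is due to Bergelson and Ruzsa.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a discrete abelian group. Given a set $\Delta$ of at most $k$ characters of $H$ and $\eta>0$, we call
\[
B(\Delta;\eta):=\{x\in H: |\gamma(x)-1|<\eta \text{ for all }\gamma\in\Delta\}
\]
a \emph{Bohr set}, or a \emph{Bohr-$(k,\eta)$ set}, of \emph{rank} $k$ and \emph{radius} $\eta$. A \emph{Bohr neighborhood} is a translate of a Bohr set. We write $d^*$ for upper Banach density.

The sumset $s_1A+\dots+s_dA$ consists of the right-hand sides $b$ for which the equation $s_1x_1+\dots+s_dx_d=b$ can be solved in $A$. Much is known about Bohr sets in such sumsets. This paper studies what happens when the equation is replaced by a system of equations.

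\subsection{Previous results in \texorpdfstring{$\Z$}{Z}}

Bogolyubov \cite{Bog} proved that $A-A+A-A$ contains a Bohr set whenever $d^*(A)>0$. For $A-A$ this is true after discarding a set of density zero, by F{\o}lner \cite{Fol}, but K\v{r}\'i\v{z} \cite{Kriz} showed that it is false as it stands. Translation does not help.

\begin{Oldtheorem}[Griesmer \cite{Gri}]\label{old:gri}
There is a set $E\subset\Z$ with $d^*(E)>0$ such that $E-E$ contains no Bohr neighborhood.
\end{Oldtheorem}

Three summands, on the other hand, are enough.

\begin{Oldtheorem}[Bergelson--Ruzsa \cite{BR}]\label{old:br}
Suppose that the nonzero integers $s_1,s_2,s_3$ have sum zero and that $d^*(A)>0$. Then $s_1A+s_2A+s_3A$ contains a Bohr set, with rank and radius bounded in terms of the $s_j$ and $d^*(A)$.
\end{Oldtheorem}

Le and L\^e \cite{LL} found the analogue for partitions of $\Z$. For one equation in at least three variables, some class always has a Bohr set in its sumset precisely when the coefficients satisfy Rado's condition.

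\subsection{Previous results in abelian groups}

Theorem \ref{old:br} was extended to other groups in \cite{Gri2,LL}, and then as follows.

\begin{Oldtheorem}[Griesmer--Le--L\^e \cite{GLL}]\label{old:gll}
Let $\phi_1,\phi_2,\phi_3$ be commuting endomorphisms of a countable abelian group $G$, with sum zero and with images of finite index. If $d^*(A)>0$, then $\phi_1(A)+\phi_2(A)+\phi_3(A)$ contains a Bohr set, with rank and radius bounded in terms of $d^*(A)$ and the indices.
\end{Oldtheorem}

Partition versions appear in \cite{GLL,BGLL}. In all of these results every summand lies densely in a subgroup of finite index, so that the number of representations behaves like a convolution and is governed by characters.

For a system this is no longer so. A basic example is
\begin{equation}\label{eq:ap}
x_j-2x_{j+1}+x_{j+2}=b_j\qquad(1\le j\le d-2).
\end{equation}
The vectors $b$ for which \eqref{eq:ap} is solvable in $A$ form a sumset $v_1A+\dots+v_dA\subset\Z^{d-2}$, each summand of which lies on a line. At $b=0$ the solutions are the $d$-term arithmetic progressions, and for $d\ge4$ their number is not controlled by characters.

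\subsection{New results for systems}

Our first theorem says that Bohr neighborhoods are present however complex the system is, provided that it implies no equation in two variables.

\begin{theorem}\label{th:nbhd}
Let $G,H$ be countable abelian groups, let $d\ge3$, and let $\phi_1,\dots,\phi_d:G\to H$ be homomorphisms such that
\begin{equation}\label{eq:index}
\Big[H:\sum_{l\ne i,j}\phi_l(G)\Big]\le q\qquad\text{for all }i\ne j.
\end{equation}
Put $K=\{x\in G^d:\sum_j\phi_j(x_j)=0\}$. Let $\delta>0$, and let $A_1,\dots,A_d\subset G$ satisfy one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\phi_1+\dots+\phi_d=0$, all $A_j$ equal one set $A$, and $d^*(A)\ge\delta$.
\item $K\cap(A_1\times\dots\times A_d)$ has upper Banach density at least $\delta$ in $K$.
\end{enumerate}
Then $\phi_1(A_1)+\dots+\phi_d(A_d)$ contains a translate of a Bohr-$(k,\eta)$ set with $k,\eta^{-1}\le(2q/\delta)^{C}$, where $C$ depends only on $d$.
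\end{theorem}

\begin{remark}\
\begin{itemize}
\item For $d=3$, condition \eqref{eq:index} is the finite index hypothesis of Theorem \ref{old:gll}. When $H$ is finitely generated, part (a) fails for every system in which one of these indices is infinite (Proposition \ref{prop:twoterm}).
\item After translating the sets, (b) holds for any syndetic sets $A_j$, and for any dense subsets of a finite group. For three summands in $\Z$, compare \cite{BFW}.
\item The polynomial bound applies to \eqref{eq:ap} for every $d$. The proof uses neither Szemer\'edi's theorem nor an inverse theorem for the Gowers norms. For a single equation in a finite group, polylogarithmic ranks are known \cite{San,SS}, and we do not improve on them.
\end{itemize}
\end{remark}

Theorems \ref{old:br} and \ref{old:gll} give Bohr sets centered at $0$. For systems this may fail, and over $\Z$ we can say exactly when. Let $M$ be an $r\times d$ integer matrix with columns $v_1,\dots,v_d$. We say that $M$ has \emph{finite complexity} if any $d-2$ columns span $\Q^r$. This is \eqref{eq:index} for the maps $n\mapsto nv_j$, and it implies that the coordinate forms $\ell_j(x)=x_j$ on $K=\{x\in\Z^d:Mx=0\}$ are pairwise linearly independent.

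\begin{definition}
Let $M$ have finite complexity, and let $S$ be the set of those $j$ for which $\ell_j^2$ is a linear combination of the other squares $\ell_i^2$. We call $M$ \emph{Lagrangian} if
\[
|S|=2\dim\operatorname{span}\{\ell_j:j\in S\}.
\]
\end{definition}

The case $S=\varnothing$ is allowed. We will see that the left side is never smaller than the right side.

\begin{theorem}\label{th:origin}
Let $M$ have finite complexity.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $M$ is Lagrangian. If $A_1,\dots,A_d\subset\Z$ and $K\cap(A_1\times\dots\times A_d)$ has upper Banach density at least $\delta>0$ in $K$, then $v_1A_1+\dots+v_dA_d$ contains a Bohr-$(k,\eta)$ set, where $k$ and $\eta$ depend only on $M$ and $\delta$.
\item Suppose that $M$ is not Lagrangian. Then $\Z$ has a finite partition into sets of positive density such that, for every class $A$, the sumset $v_1A+\dots+v_dA$ contains no Bohr set.
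\end{enumerate}
\end{theorem}

This extends the theorems of Bergelson--Ruzsa and Le--L\^e from equations to systems.

\begin{corollary}\label{cor:class}
Let $M$ be an $r\times d$ integer matrix of rank $r\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $v_1+\dots+v_d=0$. Then $v_1A+\dots+v_dA$ contains a Bohr set for every $A$ with $d^*(A)>0$ if and only if $M$ has finite complexity and is Lagrangian.
\item Suppose that $M$ has finite complexity and satisfies Rado's columns condition. Then every finite partition of $\Z$ has a class $A$ for which $v_1A+\dots+v_dA$ contains a Bohr neighborhood. The same is true with a Bohr set if and only if $M$ is Lagrangian.
\end{enumerate}
The rank and radius depend only on $M$ and on $d^*(A)$ or the number of classes.
\end{corollary}

\begin{remark}\
\begin{itemize}
\item Every system of finite complexity in at most four variables is Lagrangian. For \eqref{eq:ap} with $d\ge4$ we have $|S|=d$, while the forms span a plane. Thus \eqref{eq:ap} is solvable in every dense set for a Bohr set of right-hand sides if and only if $d\le4$.
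\item The system whose solutions are $n$-dimensional parallelepipeds is Lagrangian exactly for $n\le3$. The system describing the seven subset sums of $x,y,z$ is not Lagrangian.
\item Systems with $S=\varnothing$ are those of true complexity at most one in the sense of Gowers and Wolf \cite{GW}. Otherwise our condition says that the $\ell_j$ with $j\in S$ form a self-associated set of points in projective space; see \cite{EP}.
\item Corollary \ref{cor:class}(ii) leaves out systems that imply an equation in two variables. That case contains Katznelson's question \cite{Kat}, which we do not address. The proof of Theorem \ref{th:origin}(i) gives no explicit values for $k$ and $\eta$.
\end{itemize}
\end{remark}

\subsection{Main ideas of the proofs}\

\textbf{Theorem \ref{th:nbhd}}: Let $I(b)$ be the density of solutions with right-hand side $b$. In general $I$ is not a uniform limit of trigonometric polynomials. An approximation in mean is of no use, because Theorem \ref{old:gri} shows that a set of density zero can meet every Bohr neighborhood. We prove an intermediate statement: $|I-P|\le Q$ \emph{everywhere}, where $P$ and $Q$ are trigonometric polynomials and $Q$ has small mean.

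The tool is van der Corput's inequality, used to remove one function at a time as in the theory that grew from \cite{Fur}. We apply it with a fixed finite set of shifts. This bounds $|I(b)|^2$ by finitely many correlations of $d-1$ functions, which by induction have trigonometric majorants. We then average over $b$ before differencing again. The average separates the functions, so only the Fourier coefficients of one of them matter, and higher Gowers norms never appear.

\textbf{Theorem \ref{th:origin}}: A relation $\sum c_j\ell_j^2=0$ can make $\sum c_jx_j^2$ a nonzero constant on a translate of $K$. Sets defined by $\sqrt2n^2 \bmod 1$ then give part (ii). Such sets are familiar from \cite{GW} and from the work of Bergelson, Host, Kra and Ruzsa \cite{BHK} on popular differences, where lengths four and five are also separated.

In the Lagrangian case we replace the sets by nilsequences of degree two. A Bohr-small shift multiplies a vertical Fourier component of such a sequence by a constant phase and a linear phase. We remove the constant phases by choosing the shifts in an isotropic complement of $K$. Further Bohr conditions ensure that each linear phase either is trivial or makes its term negligible. What remains is the average of a nonnegative function over a subgroup of a torus, and Bogolyubov's argument bounds it from below.

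\subsection{Outline of the article}

Section \ref{sec:background} lists the results that we quote. Section \ref{sec:sandwich} proves the trigonometric bounds, and Section \ref{sec:nbhd} deduces Theorem \ref{th:nbhd}. Section \ref{sec:quadratic} describes the quadratic relations of a system and proves Theorem \ref{th:origin}(ii). Theorem \ref{th:origin}(i) and Corollary \ref{cor:class} are proved in Section \ref{sec:origin}. We close with some questions in Section \ref{sec:questions}.

\section{Background}\label{sec:background}

\subsection{Notation and convention}

We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, and $\|x\|$ for the distance from $x$ to $\Z$. For vectors, $|\cdot|$ and $\|\cdot\|$ denote the maximum over the coordinates.

A \emph{trigonometric polynomial of size $n$} is a sum of at most $n$ terms $c\gamma$, where $\gamma$ is a character and $|c|\le1$. Characters may be repeated. The mean $\mean(P)$ of a trigonometric polynomial is its constant term. This is the limit of its averages along any F{\o}lner sequence.

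\subsection{Ergodic systems}\label{sec:ergodic}

Let a countable abelian group $K$ act ergodically on a probability space $(X,\lambda)$, and write $T_hf=f\circ T_h$. Eigenfunctions can be normalized to have modulus $1$, and each eigenspace is one-dimensional. By Wiener's lemma, for $g\in L^2(\lambda)$ the function $h\mapsto|\langle T_hg,g\rangle|^2$ has mean $\sum_\psi|\langle g,\psi\rangle|^4$, where $\psi$ runs over one normalized eigenfunction for each eigenvalue. This function is positive definite, so on every subgroup it has a mean that does not depend on the F{\o}lner sequence.

We use Furstenberg's correspondence principle \cite{Fur} in the following standard form. If $K$ acts on a compact metric space, $\omega$ is a point and $U$ is clopen, then the orbit closure of $\omega$ carries an ergodic measure $\lambda$ with $\lambda(U)=d^*(\{h:T_h\omega\in U\})$.

\subsection{Nilsequences of degree two}

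Let $\cG$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Let $\cG_2$ be a connected rational central subgroup containing $[\cG,\cG]$. A \emph{nilsequence of degree two} has the form $F(g(n)\Gamma)$, where $F$ is Lipschitz on $\cG/\Gamma$ and $g(n)=g_0g_1^ng_2^{\binom n2}$ with $g_2\in\cG_2$. A bound on its \emph{complexity} bounds the Lipschitz norm of $F$ and leaves finitely many possibilities for $(\cG,\cG_2,\Gamma)$. See \cite{GT} for details and for the Gowers norm $U^3$.

\begin{theorem}[Green--Tao {\cite[Theorem 1.2]{GT}}]\label{th:reg}
For every $\varepsilon>0$ there is $C$ with the following property. For every $f:[-N,N]\to[0,1]$ there is a nilsequence $f'(n)=F(g(n)\Gamma)$ of degree two and complexity at most $C$, with $0\le F\le1$ and $\|f-f'\|_{U^3[-N,N]}\le\varepsilon$.
\end{theorem}

This is weaker than the cited statement. We have merged its two error terms, and absorbed the dependence on $n\bmod q$ and $n/N$ into two extra circle factors.

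\begin{theorem}[Manners \cite{Man}]\label{th:manners}
Let $\ell_1,\dots,\ell_d$ be integer linear forms in $m$ variables whose cubes are linearly independent. There is $\kappa>0$ such that, for all large primes $p$ and all functions $f_j$ on $\F_p$ bounded by $1$,
\[
\Big|\E_{y\in\F_p^m}\prod_jf_j(\ell_j(y))\Big|\le\min_j\|f_j\|_{U^3}^{\kappa}.
\]
\end{theorem}

\subsection{Counting solutions of homogeneous systems}

The next result is the supersaturated form of the theorems of Szemer\'edi and Rado.

\begin{theorem}[Frankl--Graham--R\"odl \cite{FGR}]\label{th:fgr}
Let $M$ be an $r\times d$ matrix of finite complexity, and let $N$ be large. If the columns have sum zero, every subset of $\{1,\dots,N\}$ of density at least $\delta$ contains $\gg_{M,\delta}N^{d-r}$ solutions of $Mx=0$. If $M$ satisfies the columns condition, every partition of $\{1,\dots,N\}$ into $s$ classes has a class containing $\gg_{M,s}N^{d-r}$ solutions.
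\end{theorem}

\section{Trigonometric bounds for correlation functions}\label{sec:sandwich}

\begin{theorem}\label{th:sandwich}
Let $K$ be a countable abelian group acting ergodically on $(X,\lambda)$. Let $K_1,\dots,K_d$ be subgroups with $[K:K_i+K_j]\le q$ for $i\ne j$. Let $f_j$ be a $K_j$-invariant function with $|f_j|\le1$, and let $\psi$ be an eigenfunction with $|\psi|=1$. For $\bh=(h_1,\dots,h_d)\in K^d$ put
\[
I(\bh)=\int_X\psi\prod_{j=1}^dT_{h_j}f_j\,d\lambda .
\]
Then for $0<\varepsilon\le1$ there are trigonometric polynomials $P,Q$ on $K^d$, of size at most $(2q/\varepsilon)^{C_d}$, such that
\[
|I(\bh)-P(\bh)|\le Q(\bh)\quad\text{for all }\bh\in K^d,\qquad\text{and}\qquad\mean(Q)\le\varepsilon .
\]
\end{theorem}

We only need $\psi=1$ later, but the induction needs the general case.

\begin{proof}
Let $\gamma$ be the eigenvalue of $\psi$. For $d=1$ we have $I(h)=\overline{\gamma(h)}\int\psi f_1\,d\lambda$, and we take $P=I$ and $Q=0$. Let $d\ge2$, and let $n_{d-1}(\varepsilon)$ be the bound on the size for $d-1$ functions. Put
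\[
\theta=\varepsilon^2/20,\qquad\sigma=\theta/q .
\]
Write $f_1=\sum_s a_s\psi_s+g$. Here $\psi_s$ runs over the normalized eigenfunctions, one for each eigenvalue $\gamma_s$, for which $a_s=\langle f_1,\psi_s\rangle$ satisfies $|a_s|\ge\sigma$. There are at most $\sigma^{-2}$ of them, and $\sum|a_s|\le\sigma^{-1}$. Each $\psi_s$ is $K_1$-invariant, because $f_1$ is and $a_s\ne0$. Hence $g$ is $K_1$-invariant, $\|g\|_2\le1$, $\|g\|_\infty\le2/\sigma$, and $|\langle g,\psi'\rangle|\le\sigma$ for every normalized eigenfunction $\psi'$.

\medskip\noindent\textbf{Step 1: the eigenfunctions.}
The contribution of $\psi_s$ to $I$ is
\[
a_s\gamma_s(h_1)\int\psi\psi_s\prod_{j\ge2}T_{h_j}f_j\,d\lambda .
\]
Apply the induction hypothesis to each of these integrals with accuracy $\varepsilon\sigma/2$. Their total contribution is then within $Q_1$ of a trigonometric polynomial $P$, where $\mean(Q_1)\le\varepsilon/2$. Both $P$ and $Q_1$ have size at most $\sigma^{-2}n_{d-1}(\varepsilon\sigma/2)$. It remains to majorize $|I_g|$, where $I_g$ is $I$ with $g$ in place of $f_1$.

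\medskip\noindent\textbf{Step 2: choice of shifts.}
By Wiener's lemma, $|\langle T_hg,g\rangle|^2$ has mean at most $\sigma^2$ on $K$. Its mean on $K_1+K_d$ is therefore at most $q\sigma^2$. The function is $K_1$-periodic, so it has the same mean on $K_d$. By Cauchy--Schwarz, the averages of $|\langle T_hg,g\rangle|$ along a F{\o}lner sequence of $K_d$ have upper limit at most $\sqrt q\,\sigma\le\theta$.

Let $n=\lceil1/\theta\rceil$. We can thus choose $y_1,\dots,y_n\in K_d$ one after another so that
\[
\sum_{a<b}|\langle T_{y_b}g,T_{y_a}g\rangle|\le2(b-1)\theta\qquad\text{for each }b.
\]
Adding the diagonal terms gives
\begin{equation}\label{eq:shifts}
\frac1{n^2}\sum_{a,b}|\langle T_{y_a}g,T_{y_b}g\rangle|\le\frac1n+2\theta\le3\theta .
\end{equation}

\medskip\noindent\textbf{Step 3: van der Corput's inequality.}
Put $g_1=g$ and $g_j=f_j$ for $1<j<d$, and let $g_j^{ab}=T_{y_a}g_j\cdot\overline{T_{y_b}g_j}$. Each $g_j^{ab}$ is $K_j$-invariant. The function $T_{h_d}f_d$ is invariant under every $T_{y_a}$. We may therefore average the other factors in $I_g$ over these shifts and apply Cauchy--Schwarz. This gives $|I_g(\bh)|^2\le J(\bh)$, where
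\[
J(\bh)=\Big\|\frac1n\sum_aT_{y_a}\Big(\psi\prod_{j<d}T_{h_j}g_j\Big)\Big\|_2^2
=\frac1{n^2}\sum_{a,b}\gamma(y_a-y_b)\int\prod_{j<d}T_{h_j}g_j^{ab}\,d\lambda .
\]
Average over $\bh$ along products of F{\o}lner sets. By the mean ergodic theorem, the integral on the right has mean $\prod_{j<d}\int g_j^{ab}\,d\lambda$. This has modulus at most $|\langle T_{y_a}g,T_{y_b}g\rangle|$. So by \eqref{eq:shifts}, $J$ has mean at most $3\theta$.

Now apply the induction hypothesis to each of the $n^2$ integrals, with $(\sigma^2/4)g_1^{ab}$ as first function and with accuracy $\theta\sigma^2/4$. We obtain trigonometric polynomials $P',Q'$ with $|J-P'|\le Q'$ and $\mean(Q')\le\theta$. The polynomial $R=\operatorname{Re}P'+Q'$ satisfies $J\le R\le J+2Q'$, so $\mean(R)\le5\theta$. Consequently
\[
|I_g|\le\sqrt R\le Q_2:=\frac R\varepsilon+\frac\varepsilon4,\qquad\mean(Q_2)\le\frac{5\theta}\varepsilon+\frac\varepsilon4=\frac\varepsilon2 .
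\]

Take $Q=Q_1+Q_2$. The construction shows that
\[
n_d(\varepsilon)\le(2q/\varepsilon)^{C}\,n_{d-1}\big((\varepsilon/2q)^{C}\big)
\]
for an absolute constant $C$, which completes the induction.
\end{proof}

\section{Bohr neighborhoods in \texorpdfstring{$\phi_1(A_1)+\dots+\phi_d(A_d)$}{general sumsets}}\label{sec:nbhd}

Keep the notation of Theorem \ref{th:nbhd}, and let $\pi_j:K\to G$ be the $j$th coordinate. The group $K$ acts on $(\{0,1\}^G)^d$ by $(T_h\omega)_j(x)=\omega_j(x+\pi_jh)$. Let $X$ be the orbit closure of $(1_{A_1},\dots,1_{A_d})$, and put $f_j(\omega)=\omega_j(0)$.

\begin{lemma}\label{lem:measure}
Under either (a) or (b), $X$ carries an ergodic measure $\lambda$ with $\int f_j\,d\lambda\ge\delta$ for all $j$.
\end{lemma}

\begin{proof}
In case (b), apply the correspondence principle to the set $\{f_1=\dots=f_d=1\}$.

In case (a), let $\mu$ be an ergodic $G$-invariant measure on the orbit closure of $1_A$ with $\mu(\{\omega:\omega(0)=1\})\ge\delta$. Since $K$ contains the diagonal of $G^d$, the diagonal copy of $\mu$ is supported on $X$. Averaging it along a F{\o}lner sequence of $K$ gives a $K$-invariant measure on $X$ all of whose marginals are $\mu$. The marginals of any $K$-invariant measure are $G$-invariant, and $\mu$ is ergodic. Hence the $K$-invariant measures with all marginals $\mu$ form a nonempty closed face of the set of $K$-invariant measures on $X$. Let $\lambda$ be an extreme point of this face.
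\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nbhd}]
Let $K_j=\ker\pi_j$, so that $f_j$ is $K_j$-invariant. For $i\ne j$, the group $\pi_i(K_j)$ is the preimage under $\phi_i$ of $\sum_{l\ne i,j}\phi_l(G)$, so it has index at most $q$ in $G$. Therefore
\[
[K:K_i+K_j]=[\pi_i(K):\pi_i(K_j)]\le q,\qquad[G:\pi_i(K)]\le q .
\]
Define $\Phi:K^d\to H$ by $\Phi(\bh)=\sum_j\phi_j(\pi_jh_j)$. Its image $H_0$ has index at most $q^{d+1}$.

Let $\lambda$ be as in Lemma \ref{lem:measure}, and let $I(\bh)=\int\prod_jT_{h_j}f_j\,d\lambda$. This function has three properties.
\begin{itemize}
\item It depends only on $\Phi(\bh)$. Indeed, if $\Phi(\bh)=\Phi(\bh')$ then $(\pi_jh_j-\pi_jh_j')_j\in K$, and $\lambda$ is $K$-invariant.
\item If $I(\bh)>0$, then $\Phi(\bh)\in\sum_j\phi_j(A_j)$. Indeed, the open set on which the integrand equals $1$ meets the orbit of $(1_{A_j})_j$. So some $x\in K$ has $x_j+\pi_jh_j\in A_j$ for all $j$.
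\item Its mean is $\prod_j\int f_j\,d\lambda\ge\delta^d$, by the mean ergodic theorem.
\end{itemize}

Apply Theorem \ref{th:sandwich} with $\varepsilon=\delta^d/4$. Then $\operatorname{Re}P-Q$ is at most $I$ everywhere, and its mean is at least $\delta^d/2$. Averaging over $\ker\Phi$ preserves both facts and deletes the characters that are nontrivial on $\ker\Phi$. We obtain a real trigonometric polynomial $W$ on $H_0$, of size $n\le(2q/\delta)^{O_d(1)}$, with $W\circ\Phi\le I$ and $\mean(W)\ge\delta^d/2$.

The sumset contains $\{W>0\}$. Choose $b$ with $W(b)\ge\delta^d/3$, and let $\Delta$ be the set of characters in $W$. Then $W>0$ on $b+B(\Delta;\delta^d/4n)$. To get a Bohr set of $H$, extend the characters in $\Delta$ to $H$, add the characters of $H/H_0$, and decrease the radius to at most $q^{-d-1}$.
\end{proof}

\begin{proposition}\label{prop:twoterm}
Let $H$ be finitely generated and $\phi_1+\dots+\phi_d=0$. If $\sum_{l\ge3}\phi_l(G)$ has infinite index in $H$, then there is $A\subset G$ with $d^*(A)>0$ such that $\sum_j\phi_j(A)$ contains no Bohr neighborhood.
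\end{proposition}

\begin{proof}
Choose a surjection $\pi:H\to\Z$ that vanishes on $\sum_{l\ge3}\phi_l(G)$, and put $\psi=\pi\phi_1=-\pi\phi_2$. The image of the sumset under $\pi$ is $\psi(A)-\psi(A)$. For any $w\in H$, a Bohr neighborhood $b+B$ contains $b+nw$ for all $n$ in a Bohr set of $\Z$. In particular it has infinite image, which settles the case $\psi=0$.

Otherwise $\psi(G)=a\Z$ with $a\ne0$. Take $A=\psi^{-1}(aE)$, with $E$ as in Theorem \ref{old:gri}, and choose $w$ with $\pi(w)=a$. A Bohr neighborhood in the sumset would give one in $E-E$.
\end{proof}

\section{Quadratic relations}\label{sec:quadratic}

From now on $M$ has finite complexity, $K=\{x\in\Z^d:Mx=0\}$, $K_\Q$ is its rational span, and $m=d-r$. Vectors are multiplied coordinatewise. Let
\[
R=\Big\{c\in\Q^d:\sum_jc_j\ell_j^2=0\Big\}=\Big\{c\in\Q^d:\sum_jc_jx_jx_j'=0\text{ for all }x,x'\in K\Big\}.
\]
The set $S$ is the union of the supports of the elements of $R$. Fix an integer vector $c\in R$ with support $S$. The projection $K_S$ of $K_\Q$ to $\Q^S$ has dimension $\dim\operatorname{span}\{\ell_j:j\in S\}$. It is totally isotropic for the nondegenerate form $\sum_{j\in S}c_jx_j^2$. Hence $\dim K_S\le|S|/2$, with equality exactly when $M$ is Lagrangian.

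\begin{proof}[Proof of Theorem \ref{th:origin}(ii)]
The orthogonal complement of $K_S$ for this form has dimension greater than $|S|/2$, so it is not totally isotropic. Thus there is $t\in\Z^d$ with
\[
\sum_jc_jt_jx_j=0\quad\text{for all }x\in K,\qquad w:=\sum_jc_jt_j^2\ne0 .
\]
Every solution of $Mx=hMt$ lies in $ht+K$, and therefore satisfies $\sum_jc_jx_j^2=wh^2$.

Cut $\T$ into arcs of length less than $1/(4\sum|c_j|)$, and partition $\Z$ according to the arc containing $\sqrt2n^2$. Every class has positive density, by Weyl's theorem. If $A$ is a class and $hMt\in\sum_jv_jA$, then $\sqrt2wh^2$ lies in an arc of length $1/4$ that depends only on $A$. If the sumset contained a Bohr set, this would hold for all $h$ in a Bohr set of $\Z$. But $\sqrt2wh^2$ is equidistributed along every Bohr set, since $e(a\sqrt2wh^2+\alpha h)$ has mean zero for all real $\alpha$ and all integers $a\ne0$.
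\end{proof}

For example, take \eqref{eq:ap} with $d=5$ and $b=(2h,2h,2h)$. Every solution satisfies
\[
x_1^2-4x_2^2+6x_3^2-4x_4^2+x_5^2=24h^2 .
\]

\begin{lemma}\label{lem:blocks}
Let $M$ be Lagrangian.
\begin{enumerate}[label=(\roman*)]
\item There is a partition of $S$ into blocks $B$, each with $|B|\ge4$, such that $R$ has a basis of primitive integer vectors $c^B$ with support $B$.
\item There is a subspace $K'\subset\Q^d$ with $K_\Q+K'=\Q^d$ such that $\sum_jc^B_j\tau_j\tau_j'=0$ for all $\tau,\tau'\in K'$ and all blocks $B$.
\item The cubes $\ell_1^3,\dots,\ell_d^3$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K_S^\perp$ be the orthogonal complement for the standard inner product on $\Q^S$. A vector $c'\in\Q^S$ lies in $R$ if and only if $c'K_S\subset K_S^\perp$. By counting dimensions, $K_S^\perp=cK_S$. Hence $R=c\cdot D$, where $D=\{a\in\Q^S:aK_S\subset K_S\}$. Now $D$ is a subalgebra of $\Q^S$ containing $1$, so it is spanned by the indicator functions of the blocks of a partition. Let $c^B$ be a primitive multiple of $c1_B$.

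We have $K_S=\bigoplus_BK_B$, where $K_B=1_BK_S$ is totally isotropic for the form $\sum_jc_j^Bx_j^2$ on $\Q^B$. Counting dimensions again gives $\dim K_B=|B|/2$ for every $B$. In particular $|B|\ge2$. Any two of the forms $\ell_j$ are independent, so $\dim K_B\ge2$ and $|B|\ge4$.

(ii) In a nondegenerate quadratic space over $\Q$, a totally isotropic subspace of half the dimension has a totally isotropic complement. Choose such a complement $K_B'$ of $K_B$ in $\Q^B$, and let $K'$ be the sum of the $K_B'$ and the coordinate axes outside $S$.

(iii) Suppose $\sum_ja_j\ell_j^3=0$. Differentiating in the direction $x$ shows that $ax\in R$ for all $x\in K$. Take $x$ with no zero coordinate. Then $a$ vanishes outside $S$, and on each block it vanishes either everywhere or nowhere. If it vanishes nowhere on $B$, then for every $x\in K$ the number $a_jx_j/c_j^B$ is the same for all $j\in B$. This contradicts the pairwise independence of the $\ell_j$.
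\end{proof}

\section{Bohr sets in \texorpdfstring{$v_1A_1+\dots+v_dA_d$}{Lagrangian sumsets}}\label{sec:origin}

In this section $M$ is Lagrangian. For functions $f_1,\dots,f_d:\Z\to[0,1]$ supported on $[-N,N]$, put
\[
\Lambda(b)=N^{-m}\sum_{x\in\Z^d,\ Mx=b}\ \prod_jf_j(x_j)\qquad(b\in\Z^r).
\]

\begin{proposition}\label{prop:finite}
For $0<\delta\le1$ there are $c_0,\eta>0$ and $k$, depending only on $M$ and $\delta$, with the following property. If $\Lambda(0)\ge\delta$, then there is a Bohr-$(k,\eta)$ set in which every $b$ with $|b|\le\eta N$ satisfies $\Lambda(b)\ge c_0$.
\end{proposition}

Choose $C_1\ge1$ such that $|K\cap[-N,N]^d|\le C_1N^m$ for all $N$. We will prove the proposition with
\begin{equation}\label{eq:c0}
\delta_1=\frac\delta{4C_1},\qquad 3c_0=\frac\delta4\cdot\frac{\delta_1}4\Big(\frac{\delta_1}{8\pi}\Big)^{4/\delta_1}.
\end{equation}
Suppose that it fails. Then for each $\nu\ge1$ there are $N$ and $f_1,\dots,f_d$ with $\Lambda(0)\ge\delta$ such that
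\begin{equation}\label{eq:fail}
\text{every Bohr-$(\nu,1/\nu)$ set contains some $b$ with $|b|\le N/\nu$ and $\Lambda(b)<c_0$.}
\end{equation}
Such a $b$ is nonzero, so $N\ge\nu$. Fix a nonprincipal ultrafilter on the indices $\nu$. Until the end of Section \ref{sec:positivity}, objects may depend on $\nu$ unless they are called \emph{fixed}. The notation $o(\cdot)$ and $O(\cdot)$, and all statements about such objects, refer to the limit along the ultrafilter.

\subsection{Reduction to nilsequences}

Let $p$ be a prime between $C_2N$ and $2C_2N$, with $C_2$ large in terms of $M$. Suppose $b=Mt$ with $t\in\Z^d$ and $|b|\le N$. Every solution of $Mx\equiv b\pmod p$ in $[-N,N]^d$ is then a solution in integers. Fix a basis $x^{(1)},\dots,x^{(m)}$ of $K$ and use it to identify $K$ with $\Z^m$. Then
\[
\Lambda(b)=(p/N)^m\,\E_{y\in\F_p^m}\prod_jf_j(t_j+\ell_j(y)).
\]
Apply Theorem \ref{th:reg} to each $f_j$, with $\varepsilon$ fixed and small in terms of $M$ and $c_0$. Let $\Lambda'$ be defined like $\Lambda$, but for the functions $1_{[-N,N]}(n)F_j(g(n)\Gamma)$. By Lemma \ref{lem:blocks}(iii), Theorem \ref{th:manners} and telescoping,
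\begin{equation}\label{eq:model}
|\Lambda(b)-\Lambda'(b)|\le c_0\qquad\text{for all }b\in M\Z^d\text{ with }|b|\le N .
\end{equation}

We may make the following normalizations while keeping \eqref{eq:model}. Taking a product, we use the same $\cG/\Gamma$ and $g$ for all $j$. We may assume $g(0)=1$: write $g_0$ as a bounded element times an element of $\Gamma$, absorb the first factor into $F_j$, and conjugate by the second. Since the complexity is bounded, the nilmanifold is fixed, and by Arzel\`a--Ascoli we may take each $F_j$ to be fixed.

Let $\mathfrak g$ and $\mathfrak g_2$ be the Lie algebras of $\cG$ and $\cG_2$, and let $L_2=\log(\Gamma\cap\cG_2)$. The torus $V=\mathfrak g_2/L_2$ acts on $\cG/\Gamma$. We view its characters $\chi\in\widehat V$ as linear forms on $\mathfrak g_2$ that are integral on $L_2$. After convolving with a Fej\'er kernel on $V$, we may assume that $F_j:\cG/\Gamma\to[0,1]$ is a finite sum
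\[
F_j=\sum_{\chi\in\widehat V}F_{j,\chi},\qquad F_{j,\chi}(v\cdot z)=e(\chi(v))F_{j,\chi}(z)\quad(v\in V),
\]
of fixed continuous functions.

\subsection{Shifting a nilsequence}

Choose a rational complement $\mathfrak g_1$ of $\mathfrak g_2$ in $\mathfrak g$, and a lattice $L_1\subset\mathfrak g_1$ with $\exp L_1\subset\Gamma$. Write $g(n)=\exp(nX+n^2Y)$, where $Y\in\mathfrak g_2$ and $X=X_1+X_2$ with $X_i\in\mathfrak g_i$. For $n\in\Z$ let
\[
nX_1=a(n)+\rho(n),\qquad\beta(n)=2nY+[X,\rho(n)]\in\mathfrak g_2 .
\]
Here $a(n)\in L_1$, and $\rho(n)$ lies in a fixed fundamental parallelepiped of $L_1$ centered at $0$. The next lemma is a form of the usual bracket calculus for nilsequences; compare \cite{GT3}.

\begin{lemma}\label{lem:shift}
For all $n,u\in\Z$,
\begin{align}
g(n+u)\Gamma&=\exp(\rho(u))\exp\big(uX_2+(n+\tfrac u2)\beta(u)\big)g(n)\Gamma,\label{eq:shift}\\
n\beta(u)&\equiv u\beta(n)+[\rho(n),\rho(u)]\pmod{L_2}.\label{eq:sym}
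\end{align}
\end{lemma}

\begin{proof}
We use $\exp A\exp A'=\exp(A+A'+\frac12[A,A'])$ and $[X,a(u)]=-[X,\rho(u)]$. They show that both $g(n+u)\exp(-a(u))$ and the group element on the right of \eqref{eq:shift} have logarithm
\[
nX+\rho(u)+uX_2+(n+u)^2Y+\tfrac12(n+u)[X,\rho(u)] .
\]
This proves \eqref{eq:shift}. Next, expanding $[a(n),a(u)]=[nX-\rho(n),uX-\rho(u)]$ gives
\[
n\beta(u)-u\beta(n)=[\rho(n),\rho(u)]-[a(n),a(u)] .
\]
The last bracket lies in $L_2$, because its exponential is a commutator in $\Gamma$.
\end{proof}

Let $\Theta$ be a countable $\Q$-vector space of real numbers, each depending on $\nu$. We require it to contain $1$ and the coordinates of $X_1$ and $X_2$ in bases of $L_1$ and $L_2$. It will be enlarged once, in Lemma \ref{lem:resonance}. Let
\[
\cU=\{\text{integers }u:\ u=o(N)\text{ and }\|\theta u\|=o(1)\text{ for all }\theta\in\Theta\}.
\]
Then $\cU$ is a divisible group. Indeed, for $u\in\cU$ and fixed $s\ge1$, the condition $1/s\in\Theta$ gives $s\mid u$, and $\Theta/s=\Theta$ gives $u/s\in\cU$.

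For $u\in\cU$ we have $\rho(u)=o(1)$ and $uX_2\in L_2+o(1)$. It follows that $\rho$ and $\beta$ are additive on $\cU$. It also follows from \eqref{eq:shift} that, uniformly in $n$,
\begin{equation}\label{eq:shiftF}
F_{j,\chi}(g(n+u)\Gamma)=e\big((n+\tfrac u2)\chi(\beta(u))\big)F_{j,\chi}(g(n)\Gamma)+o(1).
\end{equation}

For $\chi=(\chi_1,\dots,\chi_d)\in\widehat V^d$ and $x\in\Z^d$, put
\[
\Psi_\chi(x)=\prod_j1_{[-N,N]}(x_j)F_{j,\chi_j}(g(x_j)\Gamma).
\]
Only finitely many of these functions are nonzero. For $t\in\Z^d$ and $\xi\in\T^m$, put
\[
\Lambda_\chi(t)=N^{-m}\sum_{x\in K}\Psi_\chi(x+t),\qquad
\widehat\Psi_\chi(\xi)=N^{-m}\sum_{y\in\Z^m}\Psi_\chi\Big(\sum_iy_ix^{(i)}\Big)e(\xi\cdot y).
\]
Thus $\Lambda'(Mt)=\sum_\chi\Lambda_\chi(t)$. Let $t\in\cU^d$. The shift by $t$ changes the cutoff at only $o(N^m)$ points of $K$, so \eqref{eq:shiftF} gives
\begin{equation}\label{eq:expand}
\Lambda_\chi(t)=e(q_\chi(t))\,\widehat\Psi_\chi(\xi_\chi(t))+o(1),
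\end{equation}
where
\[
q_\chi(t)=\frac12\sum_jt_j\chi_j(\beta(t_j)),\qquad
\xi_\chi(t)=\Big(\sum_jx_j^{(i)}\chi_j(\beta(t_j))\Big)_{i=1}^m .
\]

\subsection{The linear phases}

Call a number or vector $\xi$ \emph{trivial} if $\|\xi\|=o(1/N)$. In that case $\widehat\Psi_\chi(\xi)=\widehat\Psi_\chi(0)+o(1)$.

\begin{lemma}\label{lem:resonance}
The space $\Theta$ can be chosen so that, for all $\chi\in\widehat V^d$ and $t\in\cU^d$, either $\xi_\chi(t)$ is trivial or $\widehat\Psi_\chi(\xi_\chi(t))=o(1)$.
\end{lemma}

\begin{proof}
By the large sieve inequality, $\sum|\widehat\Psi_\chi(\xi)|^2=O(1)$ when $\xi$ runs over a $1/N$-separated set. So for each fixed $s$, the set $\{\xi:|\widehat\Psi_\chi(\xi)|\ge1/s\}$ is covered by boundedly many balls of radius $1/N$. Let $\Omega$ be the countable set of all coordinates of the centers, as $s$ and $\chi$ vary.

We define two families of \emph{test integers}. The first consists of $\lfloor N/s\rfloor$ for fixed $s\ge1$. The second consists of $n_\omega=\lfloor1/(2\|\omega\|)\rfloor$ for those $\omega\in\Omega$ with $N\|\omega\|\to\infty$. These integers do not depend on $\Theta$. Add to $\Theta$ the coordinates of $\beta(n)$, in a basis of $L_2$, for every test integer $n$. By \eqref{eq:sym}, we then have $n\beta(u)\in L_2+o(1)$ for all $u\in\cU$. Hence $\|n\xi_\chi(t)\|=o(1)$ for every test integer $n$.

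Suppose that $\widehat\Psi_\chi(\xi_\chi(t))$ is not $o(1)$, and let $\alpha$ be a coordinate of $\xi_\chi(t)$. Then $\|\alpha-\omega\|\le1/N$ for some $\omega\in\Omega$. If $N\|\omega\|\to\infty$, then $n_\omega=o(N)$ and $\|n_\omega\omega\|\ge1/4$. This gives $\|n_\omega\alpha\|\ge1/4-o(1)$, a contradiction. So $\|\alpha\|=O(1/N)$. For a large fixed $s$ we conclude that $\lfloor N/s\rfloor\,\|\alpha\|=\|\lfloor N/s\rfloor\alpha\|=o(1)$, and $\alpha$ is trivial.
\end{proof}

We keep this choice of $\Theta$ from now on.

\subsection{The constant phases}

Let
\[
\cN=\{\chi\in\widehat V:\chi(\beta(u))\text{ is trivial for all }u\in\cU\}.
\]
This is a subgroup. Since $\chi(\beta(u))=s\chi(\beta(u/s))$, the quotient $\widehat V/\cN$ is torsion-free, and hence free abelian.

Call $\chi\in\widehat V^d$ \emph{admissible} if $\chi_j\in\cN$ for $j\notin S$, and if for each block $B$ there is $\psi_B\in\widehat V$ with $\chi_j\equiv c_j^B\psi_B\pmod\cN$ for all $j\in B$. The admissible tuples form a group $\cA$ containing $\cN^d$.

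\begin{lemma}\label{lem:admissible}
If $\chi\notin\cA$, then $\widehat\Psi_\chi(0)=o(1)$.
\end{lemma}

\begin{proof}
Suppose that $\widehat\Psi_\chi(0)$ is not $o(1)$. Let $x'\in K$ be fixed and let $u\in\cU$. Since $ux'\in K$, we have $\Lambda_\chi(ux')=\widehat\Psi_\chi(0)$. By \eqref{eq:expand} and Lemma \ref{lem:resonance}, $\xi_\chi(ux')$ is trivial. As $\beta$ is additive on $\cU$, this says that
\[
\sum_jx_jx_j'\chi_j\in\cN\qquad\text{for all fixed }x,x'\in K .
\]
Expand the images of the $\chi_j$ in a basis of $\widehat V/\cN$. Each coordinate gives a vector in $R\cap\Z^d$. By Lemma \ref{lem:blocks}(i), that vector is an integer combination of the $c^B$. Thus $\chi\in\cA$.
\end{proof}

We now choose the right-hand side. Enumerate $\Theta$. Apply \eqref{eq:fail} to the Bohr set defined by the characters $b\mapsto e(\theta b_i)$, where $i\le r$ and $\theta$ is among the first $\lfloor\nu/r\rfloor$ elements of $\Theta$. This gives
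\begin{equation}\label{eq:bad}
b\in\cU^r\qquad\text{with}\qquad\Lambda(b)<c_0 .
\end{equation}
By Lemma \ref{lem:blocks}(ii), there are fixed $\tau^{(1)},\dots,\tau^{(r)}\in K'\cap\Z^d$ and a fixed $s\ge1$ such that $M\tau^{(i)}$ is $s$ times the $i$th unit vector. Put
\[
u_i=\frac{b_i}{2s}\in\cU,\qquad t=\sum_i2u_i\tau^{(i)} .
\]
Then $Mt=b$, and
\[
q_\chi(t)=\sum_{i,i'}2u_i\Big(\sum_j\tau_j^{(i)}\tau_j^{(i')}\chi_j\Big)(\beta(u_{i'})) .
\]
If $\chi$ is admissible, the inner sum lies in $\cN$ by Lemma \ref{lem:blocks}(ii). Each term is then an integer of size $o(N)$ times a trivial number. Hence $\|q_\chi(t)\|=o(1)$.

Let $\cR$ be the group of admissible $\chi$ for which $\xi_\chi(t)$ is trivial, so that $\cN^d\subset\cR\subset\cA$. Combining \eqref{eq:expand} with Lemmas \ref{lem:resonance} and \ref{lem:admissible}, we obtain
\begin{equation}\label{eq:twosums}
\Lambda'(b)=\sum_{\chi\in\cR}\widehat\Psi_\chi(0)+o(1),\qquad
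\Lambda'(0)=\sum_{\chi\in\cA}\widehat\Psi_\chi(0)+o(1).
\end{equation}

\subsection{Positivity}\label{sec:positivity}

The last ingredient is Bogolyubov's argument.

\begin{lemma}\label{lem:bogo}
Let $P\ge0$ be a trigonometric polynomial on a compact abelian group, with $\sum_\gamma|\widehat P(\gamma)|^{1/2}\le1$ and $P(0)\ge\delta_1$. Then the average of $P$ over any closed subgroup is at least $(\delta_1/4)(\delta_1/8\pi)^{4/\delta_1}$.
\end{lemma}

\begin{proof}
At most $4/\delta_1$ characters satisfy $|\widehat P(\gamma)|^{1/2}\ge\delta_1/4$. The absolute values of the remaining coefficients sum to at most $\delta_1/4$. If $|\gamma(\zeta)-1|\le\delta_1/4$ for all characters of the first kind, then
\[
P(\zeta)\ge\delta_1-\delta_1/4-\delta_1/2=\delta_1/4 .
\]
By the pigeonhole principle, such $\zeta$ have Haar measure at least $(\delta_1/8\pi)^{4/\delta_1}$ in any closed subgroup.
\end{proof}

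\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $V_0\subset V$ be the annihilator of $\cN$. Its dual group is $\widehat V/\cN$, and $\cA^\perp\subset\cR^\perp\subset V_0^d$. For $x\in K\cap[-N,N]^d$ and $\zeta\in V_0^d$, define
\[
P_x(\zeta)=\int_{\cA^\perp}\prod_jF_j\big((w_j+\zeta_j)\cdot g(x_j)\Gamma\big)\,dw
=\sum_{\chi\in\cA}\Psi_\chi(x)\,e\Big(\sum_j\chi_j(\zeta_j)\Big).
\]
Then $0\le P_x\le1$, and \eqref{eq:twosums} becomes
\begin{equation}\label{eq:Px}
\Lambda'(b)=N^{-m}\sum_x\int_{\cR^\perp}P_x+o(1),\qquad\Lambda'(0)=N^{-m}\sum_xP_x(0)+o(1).
\end{equation}

Let $a_j$ be the Fourier transform of the function $v\mapsto F_j(v\cdot g(x_j)\Gamma)$ on $V_0$. By Parseval's identity, $\sum|a_j|^2\le1$. The Fourier coefficients of $P_x$ are indexed by tuples $(\psi_B)_B$ of elements of $\widehat V/\cN$, and they equal
\[
\prod_{j\notin S}a_j(0)\ \prod_B\prod_{j\in B}a_j(c_j^B\psi_B).
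\]
Multiplication by $c_j^B$ is injective on $\widehat V/\cN$, and every block has at least four elements. H\"older's inequality, applied to four of the factors, gives
\[
\sum_\psi\prod_{j\in B}|a_j(c_j^B\psi)|^{1/2}\le1 .
\]
Hence $\sum|\widehat P_x|^{1/2}\le1$.

By \eqref{eq:model}, $\Lambda'(0)\ge\delta-c_0\ge3\delta/4$. The points $x$ with $P_x(0)<\delta_1$ contribute at most $\delta/4$ to the second sum in \eqref{eq:Px}. So at least $\delta N^m/4$ points have $P_x(0)\ge\delta_1$. Lemma \ref{lem:bogo} and \eqref{eq:c0} now give $\Lambda'(b)\ge3c_0-o(1)$. By \eqref{eq:model}, $\Lambda(b)\ge2c_0-o(1)$, which contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Passing to infinite sets}

\begin{proof}[Proof of Theorem \ref{th:origin}(i)]
For each $N$, there is $z\in K$ such that at least a proportion $\delta$ of $z+(K\cap[-N,N]^d)$ lies in $A_1\times\dots\times A_d$. Let $f_j$ be the indicator function of $(A_j-z_j)\cap[-N,N]$. Then $\Lambda(0)\gg_M\delta$. By Proposition \ref{prop:finite}, the sumset $\sum_jv_jA_j$ contains $B(\Delta_N;\eta)\cap[-\eta N,\eta N]^r$ for some set $\Delta_N$ of $k$ characters. Here $k$ and $\eta$ depend only on $M$ and $\delta$.

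Pass to a subsequence along which these characters converge, and let $\Delta$ be the set of limits. Every element of $B(\Delta;\eta)$ lies in $B(\Delta_N;\eta)\cap[-\eta N,\eta N]^r$ for some $N$, so it lies in the sumset.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If the columns have sum zero and $M$ does not have finite complexity, Proposition \ref{prop:twoterm} gives a counterexample. Assume then that $M$ has finite complexity. By Theorem \ref{th:fgr}, the set $K\cap A^d$ has positive upper Banach density in $K$: for the given $A$ in (i), and for some class $A$ in (ii). The lower bound depends only on $M$ and on $d^*(A)$ or the number of classes. Theorem \ref{th:nbhd}(b) and Theorem \ref{th:origin}(i) give the positive assertions, and Theorem \ref{th:origin}(ii) gives the negative ones.
\end{proof}

\section{Open questions}\label{sec:questions}

The obstruction in Theorem \ref{th:origin}(ii) is quadratic. This suggests replacing Bohr sets by nil-Bohr sets when $M$ is not Lagrangian.

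\begin{question}
Let $d\ge5$. For which $s$ is \eqref{eq:ap} solvable in every set of positive upper Banach density for all $b$ in some $s$-step nil-Bohr neighborhood of $0$?
\end{question}

The rank in Theorem \ref{th:nbhd} is polynomial because the proof uses polynomially many eigenfunctions and shifts.

\begin{question}
For fixed $d$ and $q$, can the rank in Theorem \ref{th:nbhd} be bounded by a power of $\log(2/\delta)$?
\end{question}

Finally, Theorem \ref{th:nbhd} allows arbitrary groups and homomorphisms, while Theorem \ref{th:origin} is restricted to $\Z$.

\begin{question}
Suppose that $\phi_1,\dots,\phi_4:G\to H$ satisfy \eqref{eq:index} and have sum zero. Must $\phi_1(A)+\dots+\phi_4(A)$ contain a Bohr set whenever $d^*(A)>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFW} V. Bergelson, H. Furstenberg and B. Weiss, \emph{Piecewise-Bohr sets of integers and combinatorial number theory}, in Topics in Discrete Mathematics, Springer, 2006.

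\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. 160 (2005).

\bibitem{BR} V. Bergelson and I. Z. Ruzsa, \emph{Sumsets in difference sets}, Israel J. Math. 174 (2009).

\bibitem{BGLL} P.-Y. Bienvenu, J. T. Griesmer, A. N. Le and T. H. L\^e, \emph{Bohr sets in sumsets III: expanding difference sets and almost Bohr sets}, arXiv:2603.11376.

\bibitem{Bog} N. Bogolyubov, \emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes}, Ann. Chaire Phys. Math. Kiev 4 (1939).

\bibitem{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

\bibitem{Fol} E. F{\o}lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. 2 (1954).

\bibitem{FGR} P. Frankl, R. L. Graham and V. R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A 47 (1988), 246--261.

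\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{GW} W. T. Gowers and J. Wolf, \emph{The true complexity of a system of linear equations}, Proc. London Math. Soc. 100 (2010).

\bibitem{GT3} B. Green and T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinburgh Math. Soc. 51 (2008).

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, arXiv:1002.2028 (revised 2020).

\bibitem{Gri} J. T. Griesmer, \emph{Separating Bohr denseness from measurable recurrence}, Discrete Analysis (2021).

\bibitem{Gri2} J. T. Griesmer, \emph{Bohr neighborhoods in generalized difference sets}, arXiv:2108.01302.

\bibitem{GLL} J. T. Griesmer, A. N. Le and T. H. L\^e, \emph{Bohr sets in sumsets II: countable abelian groups}, arXiv:2207.04150.

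\bibitem{Kat} Y. Katznelson, \emph{Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica 21 (2001).

\bibitem{Kriz} I. K\v{r}\'i\v{z}, \emph{Large independent sets in shift-invariant graphs}, Graphs Combin. 3 (1987).

\bibitem{LL} A. N. Le and T. H. L\^e, \emph{Bohr sets in sumsets I: compact abelian groups}, arXiv:2112.11997.

\bibitem{Man} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.

\bibitem{San} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012).

\bibitem{SS} T. Schoen and O. Sisask, \emph{Roth's theorem for four variables and additive structures in sums of sparse sets}, arXiv:1408.2568.

\end{thebibliography}

\end{document}
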